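# The connectivity constant of the $k$-nearest-neighbour graph is less than $0.34$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balister, Bollobás, Sarkar and Walters proved that the planar random $k$-nearest-neighbour graph becomes connected at $k=(c_{\rm crit}+o(1))\log n$. The best previous bounds were $0.3043\le c_{\rm crit}\le0.4125$. We prove that $c_{\rm crit}<0.34$, which removes two thirds of the gap. We also give a variational formula for $c_{\rm crit}$ and replace the error $o(\log n)$ by $O((\log n)^{2/3})$.

## 1. Introduction

Take a Poisson process of intensity one in a square of area $n$. Join each point to its $k$ nearest neighbours, and call the resulting undirected graph $G_{n,k}$. Let $K_n$ be the least $k$ for which $G_{n,k}$ is connected. We write "whp" for "with probability tending to 1 as $n\to\infty$".

### Previous results

Xue and Kumar [9] showed that $K_n=\Theta(\log n)$ whp. Balister, Bollobás, Sarkar and Walters [1] showed that $G_{n,k}$ is whp disconnected for $k\le0.3043\log n$ and whp connected for $k\ge0.5139\log n$. In [2] they proved that $K_n/\log n$ converges in probability to a constant $c_{\rm crit}$.

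Walters [8] lowered the upper bound to $0.4125$ and ruled out obstructions near the boundary. Falgas-Ravry and Walters [6] proved that the transition window has bounded width, without locating it more precisely. Falgas-Ravry [5] proved a Poisson approximation for the small components. To my knowledge, the best bounds until now were
$$0.3043\le c_{\rm crit}\le 0.4125 .$$

### New results

Write $D(x,r)$ for an open disc, $|E|$ for area, and $h(t)=t\log t-t+1$.

A *profile* is a triple $(A,B,f)$ with the following properties.

- $A\subset\mathbb R^2$ is a nonempty finite union of closed squares, and $B$ is a closed set disjoint from $A$.
- $f\ge0$ is bounded and measurable, vanishes outside $A\cup B$, and equals 1 outside a bounded set.
- The measure $\mu=f\,dx$ satisfies
$$\mu(D(p,|p-y|))\ge1\quad\text{and}\quad\mu(D(y,|p-y|))\ge1\qquad\text{for all }p\in A,\ y\in B.\tag{1}$$

Put $I(f)=\int_{\mathbb R^2}h(f)$, and let $I^*$ be the infimum of $I(f)$ over all profiles.

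**Theorem 1.** We have $c_{\rm crit}=1/I^*$. Moreover, there is a constant $C$ such that whp
$$c_{\rm crit}\log n-C(\log n)^{1/2}\le K_n\le c_{\rm crit}\log n+C(\log n)^{2/3}.$$

**Theorem 2.** Every profile has $I(f)\ge2.943$. Hence $c_{\rm crit}<0.3398$, and $G_{n,k}$ is whp connected whenever $k\ge0.34\log n$.

We do not improve the lower bound $0.3043$, and the numerical value of $c_{\rm crit}$ remains open.

Walters's argument uses the fact that one outside point, the one closest to a small component, sends no edge into it. We keep this idea. We also use the first outside point on each of a continuum of normal rays to the component's convex hull. The main step is to bound how much the discs around these points overlap (Lemmas 5 and 6).

Sections 2–5 prove the inequality in Theorem 2 and are deterministic. Section 6 proves Theorem 1 by a quantitative version of the tiling method of [2].

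## 2. The closest pair

Fix a profile and put $H=\mathbb R^2\setminus(A\cup B)$. Since $h(0)=1$,
$$I(f)=\int_Ah(f)+|H|+\int_Bh(f).$$
We use the elementary inequality
$$h(t)\ge tg-(e^g-1)\qquad(t\ge0,\ g\in\mathbb R).\tag{2}$$
Define the nonincreasing function
$$\psi(v)=\sup_{\lambda\ge0}\{\lambda-(e^\lambda-1)v\}=\begin{cases}v-1-\log v,&0<v\le1,\\0,&v\ge1.\end{cases}$$
By (2), if $\mu(E)\ge1$ then $\int_Eh(f)\ge\psi(|E|)$. Taking $e^\lambda=1+c$ shows that $\psi(v)+cv\ge\log(1+c)$ for $c\ge0$.

Let $s=d(A,B)>0$, attained at $p_0\in A$ and $y_0\in B$. Set
$$A'=A\cap D(p_0,s),\qquad B'=B\cap D(y_0,s),\qquad v=|A'|.$$
By (1), both $A'$ and $B'$ have mass at least 1. The set $A'$ lies in the lune $D(p_0,s)\setminus D(y_0,s)$, and $B'$ lies in the opposite lune. Therefore
$$v,\ |B'|\le\kappa s^2,\qquad \kappa=\frac\pi3+\frac{\sqrt3}2=1.91322\ldots$$

For a set $Y$ write $Y_\rho=\{z:d(z,Y)<\rho\}$. Then $A_s\setminus A\subset H$. Let $K$ be the convex hull of $A$, a polygon whose vertices lie in $A$. Define
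$$P(v)=\min_{0<w\le s}\Big(\frac{2v}w+\frac{\pi w}2\Big)=\begin{cases}2\sqrt{\pi v},&v\le\pi s^2/4,\\ 2v/s+\pi s/2,&v\ge\pi s^2/4.\end{cases}$$

The next lemma is a variant of Bonnesen's refinement of the Brunn–Minkowski inequality. The proof uses the level-set method of Henstock and Macbeath [7].

**Lemma 3.** We have $|A_s\setminus A|\ge\pi s^2+sP(v)$, and $K$ has perimeter at least $P(v)$.

*Proof.* Take the line $p_0y_0$ to be horizontal. Every horizontal section of the lune containing $A'$ has length at most $s$.

Let $Y\supset A'$ be compact and let $\rho>0$. Let $F,G,E$ be the functions giving the measures of the horizontal sections of $Y$, $D(0,\rho)$ and $Y_\rho$. Put $w=\min(s,\sup F)$, so that $\int\min(F,w)\ge v$. The one-dimensional Brunn–Minkowski inequality gives
$$\{E>t+2\rho t/w\}\supset\{F>t\}+\{G>2\rho t/w\}\qquad(0<t<w),$$
$$\{E>t+2\rho\}\supset\{F>t\}\qquad(t\ge w).$$
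Apply it again to the sumset, whose summands are nonempty, and integrate over the levels:
$$|Y_\rho|\ge\Big(1+\frac{2\rho}w\Big)\Big(\int\min(F,w)+\frac{\pi\rho w}2\Big)+\int(F-w)_+\ge|Y|+\pi\rho^2+\rho P(v).$$
Taking $Y=A$ and $\rho=s$ gives the first claim. Taking $Y=K$ and using Steiner's formula gives the second. ∎

Let $\ell=\sum_e\min\{\operatorname{length}(e),2s\}$, where $e$ runs over the edges of $K$.

**Lemma 4.** $\ell\ge\min\{P(v),4.8s\}$.

*Proof.* Call an edge *long* if its length exceeds $2s$. If no edge is long, use Lemma 3.

Suppose exactly one edge is long. Reflect $K$ in it and apply the isoperimetric inequality. The other edges then have total length at least $\sqrt{2\pi v}$, so
$$\ell\ge2s+\sqrt{2\pi v}\ge2v/s+\pi s/2\ge P(v).$$
The middle inequality holds at $v=0$ and $v=\kappa s^2$, and hence between them by concavity.

Suppose at least two edges are long, and fix one of them. Since $A'$ lies in a disc of diameter $2s$, some vertex is at distance at least $v/(2s)$ from the line of this edge. That vertex splits the remaining edges into two paths. One contains a long edge. The other contributes at least $\min\{v/(2s),2s\}=v/(2s)$ to $\ell$. Thus $\ell\ge4s+v/(2s)$. This is at least $4.8s$ if $v\ge1.6s^2$, and at least $2v/s+\pi s/2$ otherwise. ∎

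## 3. Overlap of discs centred on normal rays

Let $\Gamma$ be the closed curve of pairs $(q,u)$, where $q\in\partial K$ and $u$ is an outward unit normal to $K$ at $q$. A *corner pair* has $q$ at a vertex. The other pairs are *edge pairs*.

Let $\theta$ be angular measure on the corner pairs, of total mass $2\pi$. Let $\sigma$ be length measure on the edge pairs. The rays $\{q+tu:t>0\}$ partition $\mathbb R^2\setminus K$. The area element is $t\,dt\,d\theta$ at corners and $dt\,d\sigma$ along edges.

For $0<x\le1$ define
$$M(x)=\arcsin t+\frac{\sqrt{1-t^2}}t-\arcsin\frac x2,\qquad\text{where }t=\frac{1+x}2.$$
Differentiation shows that $M$ is decreasing.

**Lemma 5.** Let $\alpha\ge s$, $\tau=(s+\alpha)/2$ and $m=\sigma+\tau\theta$. Let $z$ be at distance at least $s$ from every vertex of $K$. Let $\Gamma_z$ be the set of $(q,u)\in\Gamma$ such that $(z-q)\cdot u>0$ and some $y\in q+\mathbb Ru$ satisfies
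$$|y-z|\le\alpha,\qquad |y-z|\le|y-p|\ \text{ for every vertex }p\text{ of }K.$$
Then $m(\Gamma_z)\le2\tau M(s/\alpha)$.

*Proof.* We may assume $z\notin K$, since otherwise $\Gamma_z$ is empty. Let $u^\perp$ be $u$ rotated anticlockwise by a right angle, and put
$$\eta=(z-q)\cdot u,\qquad \xi=(q-z)\cdot u^\perp.$$
As we move anticlockwise along $\Gamma$,
$$d\xi=d\sigma+\eta\,d\theta,\qquad d\eta=-\xi\,d\theta.\tag{3}$$

The condition $\eta>0$ says that $(z-p)\cdot u>0$ for every vertex $p$, so it defines an arc of $\Gamma$. This arc contains the pair $\gamma_0$ whose ray passes through $z$. At $\gamma_0$ we have $\xi=0$ and $\eta=\eta_0:=d(z,K)$.

Let $\gamma_1=(q_1,u_1)\in\Gamma_z$ lie anticlockwise from $\gamma_0$ on this arc. Let $y$ be its witness, and let $\xi_1,\eta_1$ be the values of $\xi,\eta$ there. Let $J$ be the subarc from $\gamma_0$ to $\gamma_1$. By symmetry it suffices to prove $m(J)\le\tau M(s/\alpha)$. By (3), $\xi$ increases and $\eta$ is nonincreasing along $J$. Also $\xi_1\le|y-z|\le\alpha$.

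*Step 1.* Put
$$\rho=\min\{\tau,\max(s,\eta_0)\},\qquad \varphi=\arccos\min(1,\eta_1/\rho),\qquad\chi=\arcsin\frac\rho{2\alpha}.$$
Then $s\le\rho\le\tau$, and every vertex is at distance at least $\rho$ from $z$. By (3),
$$m(J)=\xi_1+\int_J(\tau-\eta)\,d\theta.$$
If $\eta\ge\rho$ on a subset of $J$ of positive $\theta$-measure, then $\eta_0>\rho$. In that case $\rho=\tau$, so this subset contributes at most 0 to the integral.

At corner pairs with $\eta<\rho$ we have $\xi^2+\eta^2\ge\rho^2$, and so $d\theta\le|d\eta|/\sqrt{\rho^2-\eta^2}$. Therefore
$$m(J)\le\xi_1+\int_0^\varphi(\tau-\rho\cos\zeta)\,d\zeta=\xi_1+\tau\varphi-\rho\sin\varphi.\tag{4}$$

*Step 2.* We claim that, for some $\omega\in[0,\pi/2]$,
$$m(J)\le\tau\omega+\alpha\cos\omega-\tau\chi.\tag{5}$$
The function $\varphi\mapsto\tau\varphi-\rho\sin\varphi$ is increasing and vanishes at 0. So if $\varphi\le\chi$, or if $J$ contains no corner pair, then
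$$m(J)\le\alpha+\tau\chi-\rho\sin\chi=\tau\chi+\alpha\cos2\chi.$$
This is (5) with $\omega=2\chi\le\pi/3$.

Otherwise let $p$ be the last vertex visited by $J$. Then $(p,u_1)\in J$, so
$$\rho\sin\varphi\le(p-z)\cdot u_1^\perp\le\xi_1.$$
Put $a=(\sin\varphi)u_1^\perp-(\cos\varphi)u_1$ and $p^*=z+\rho a$. The points $p^*,p,q_1$ lie in this order on the supporting line at $\gamma_1$. Hence $|y-p^*|\ge|y-p|\ge|y-z|$, which gives
$$(y-z)\cdot a\le\rho/2=\alpha\sin\chi.$$
Write $(y-z)\cdot a=\alpha\sin\zeta$ with $-\pi/2\le\zeta\le\chi$. The component of $y-z$ perpendicular to $a$ has length at most $\alpha\cos\zeta$. Since $\varphi>\chi$,
$$\xi_1=(y-z)\cdot u_1^\perp\le\alpha\cos(\varphi-\zeta)\le\alpha\cos(\varphi-\chi).$$
As $\rho=2\alpha\sin\chi$, it follows that
$$0\le\xi_1-\rho\sin\varphi\le\alpha\cos(\varphi+\chi).$$
Thus $\varphi+\chi\le\pi/2$, and (4) gives (5) with $\omega=\varphi+\chi$.

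Finally, the right side of (5) is largest when $\sin\omega=\tau/\alpha$. Since $\chi\ge\arcsin(s/2\alpha)$, we get $m(J)\le\tau M(s/\alpha)$. ∎

A disc avoiding $A$ can still cross an edge of $K$. The next lemma shows that, if $\mu(A)<2$, the part that crosses contains no point of $B$.

**Lemma 6.** Suppose $\mu(A)<2$. Let $(q,u)$ be an edge pair, let $y=q+tu$ with $t\ge0$, and let $D=D(y,d(y,A))$. Then every $z\in B\cap D$ satisfies $(z-q)\cdot u>0$.

*Proof.* Suppose not, and let $[p,p']$ be the edge containing $q$. For a point $x$, write $\operatorname{dep}(x)=(q-x)\cdot u$. Thus $\operatorname{dep}(z)\ge0$.

Let $z'$ be the projection of $z$ onto the line $pp'$. The segment $[q,z']$ lies in $D$, while $p,p'\notin D$. So $z'\in[p,p']$.

By (1), the sets $A\cap D(p,d(p,B))$ and $A\cap D(p',d(p',B))$ each have mass at least 1. Since $\mu(A)<2$, they share a point $x$. Both $p$ and $p'$ are closer to $x$ than to $z$, and hence so is every point of $[p,p']$.

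Applying this to $z'$ gives $0\le\operatorname{dep}(x)<\operatorname{dep}(z)$. Applying it to $q$ gives $|x-q|<|z-q|$. Therefore
$$|x-y|^2=|x-q|^2+2t\operatorname{dep}(x)+t^2<|z-y|^2.$$
So $x\in A\cap D$, a contradiction. ∎

## 4. The cost outside $A$

Put $\kappa_0=\kappa-\pi/2=0.34242\ldots$

**Proposition 7.** Let $b,\beta>0$, and suppose that $V:=\log(1+b)/b\ge\kappa s^2$. Define $\alpha\ge s$ by
$$\alpha^2=s^2+(V-\kappa s^2)/\beta,\tag{6}$$
and put $x=s/\alpha$. Suppose that
$$\beta\ge\pi-\frac{\kappa_0x^2}{1+x}\qquad\text{and}\qquad b\beta\ge M(x).\tag{7}$$
Let $\ell^*=\ell$ if $\mu(A)<2$, and $\ell^*=0$ otherwise. Then
$$|H\setminus A_s|+\int_Bh(f)\ \ge\ \pi(\alpha^2-s^2)+(\alpha-s)\ell^*+\psi\big((1+b)\kappa s^2\big).$$

*Proof.* Let $\Gamma'$ consist of all corner pairs and, if $\mu(A)<2$, also the edge pairs for which $q$ is within distance $s$ of an endpoint of its edge. Thus $\sigma(\Gamma')=\ell^*$.

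For $\gamma=(q,u)\in\Gamma'$, let $y_\gamma$ be the first point of $B$ on $\{q+tu:t\ge0\}$. Put
$$r=r(\gamma)=d(y_\gamma,A)\ge s,\qquad D_\gamma=D(y_\gamma,r).$$
By (1), $\mu(B\cap D_\gamma)\ge1$.

*Empty area.* At a corner pair, $y_\gamma=q+ru$. At an edge pair of $\Gamma'$ we have $d(q,A)\le s$, so $|y_\gamma-q|\ge r-s$. In both cases, the open segment of the ray of length $r-s$ just before $y_\gamma$ lies in $H\setminus A_s$. Hence
$$|H\setminus A_s|\ge\int_{\Gamma'}\frac{r^2-s^2}2\,d\theta+\int_{\Gamma'}(r-s)\,d\sigma.\tag{8}$$

*Area of $B\cap D_\gamma$.* Let $p\in A$ be nearest to $y_\gamma$. The set $B$ avoids $D(p,s)$, and
$$|D_\gamma\cap D(p,s)|=\frac{\pi s^2}2-\int_0^s2\rho\arcsin\frac\rho{2r}\,d\rho\ \ge\ \frac{\pi s^2}2-\frac{\kappa_0s^3}r.$$
Indeed, the integral equals $\kappa_0s^2$ when $r=s$, and $\arcsin(\rho/2r)\le(s/r)\arcsin(\rho/2s)$ by convexity. For $r\le\alpha$, (6) and (7) now give
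$$|B\cap D_\gamma|\le\kappa s^2+(r^2-s^2)\Big(\pi-\frac{\kappa_0s^2}{r(r+s)}\Big)\le V-\beta(\alpha^2-r^2).\tag{9}$$

*Entropy on $B$.* With $\tau$ and $m$ as in Lemma 5, let $\nu$ be the restriction of $m/(2\tau\beta)$ to $\{\gamma\in\Gamma':r(\gamma)<\alpha\}$. For $z\in B$ put
$$N(z)=\nu\{\gamma:z\in D_\gamma\}.$$
Every pair counted here has $(z-q)\cdot u>0$. This is clear for corner pairs, and it is Lemma 6 for edge pairs. Such a pair therefore lies in $\Gamma_z$, with witness $y_\gamma$. Lemma 5 and (7) give $N\le b$ on $B$.

By convexity and the definition of $V$, we have $e^{VN}-1\le N$ on $B$. For $\lambda\ge0$, put $g=VN+\lambda1_{B'}$. Then
$$e^g-1\le N+(1+b)(e^\lambda-1)1_{B'}.$$
Using (2), Fubini's theorem, $\mu(B\cap D_\gamma)\ge1$ and $\mu(B')\ge1$, we obtain
$$\int_Bh(f)\ge\int\big(V-|B\cap D_\gamma|\big)\,d\nu+\lambda-(e^\lambda-1)(1+b)\kappa s^2.$$
Optimise over $\lambda$ and apply (9). Since $(\alpha^2-r^2)/(2\tau)\ge\alpha-r$ for $s\le r\le\alpha$,
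$$\int_Bh(f)\ge\int_{\Gamma'}\frac{(\alpha^2-r^2)_+}2\,d\theta+\int_{\Gamma'}(\alpha-r)_+\,d\sigma+\psi\big((1+b)\kappa s^2\big).$$
Adding (8) proves the proposition. ∎

## 5. Proof that $I(f)\ge2.943$

### 5.1 Small and large $s$

Section 2 gives
$$I(f)\ge\psi(v)+sP(v)+\pi s^2+\psi(\kappa s^2).$$

Suppose $s\le0.25$. Then $\psi(v)+sP(v)$ is decreasing on $0<v\le\kappa s^2$, so
$$I(f)\ge2\psi(\kappa s^2)+(2\kappa+3\pi/2)s^2.$$
The right side is decreasing on $(0,0.25]$ and exceeds 3 at $s=0.25$.

Suppose $s\ge0.63$. Then
$$I(f)\ge\psi(v)+1.26\sqrt{\pi v}+\pi(0.63)^2.$$
The right side is least at $\sqrt v=0.5869\ldots$, where it exceeds $2.96$.

### 5.2 Parameters

For $0.25\le s\le0.63$ we apply Proposition 7 with the following parameters.

| Row | Range of $s$ | $b$ | $\beta$ | $x_0$ | $\pi-\frac{\kappa_0x_0^2}{1+x_0}$ | $M(x_0)$ | $b\beta$ |
|---|---|---|---|---|---|---|---|
| 1 | $[0.25,0.38]$ | 0.50 | 3.100 | 0.46 | $<3.0920$ | $<1.5225$ | 1.55 |
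| 2 | $[0.38,0.44]$ | 0.43 | 3.060 | 0.66 | $<3.0518$ | $<1.3149$ | 1.3158 |
| 3 | $[0.44,0.47]$ | 0.41 | 3.035 | 0.74 | $<3.0339$ | $<1.2430$ | 1.24435 |
| 4 | $[0.47,0.63]$ | 0.40 | 3.025 | 0.78 | $<3.0246$ | $<1.2091$ | 1.21 |

In each row $V>0.81>\kappa(0.63)^2$, and
$$\alpha^2=V/\beta+(1-\kappa/\beta)s^2$$
with both coefficients positive. So $\alpha$ and $x=s/\alpha$ increase with $s$, and $\alpha<0.66$ throughout.

At the four left endpoints, $x$ exceeds $0.467$, $0.665$, $0.746$ and $0.784$ respectively, so $x>x_0$. Both right sides in (7) decrease with $x$. Hence each row's parameters satisfy (7) from that row's left endpoint up to $s=0.63$.

### 5.3 The case $\mu(A)\ge2$

Choose a subset of $A'$ of mass exactly 1, and let $v_1\le\kappa s^2$ be its area. The rest of $A$ has mass at least 1; call its area $v_2$. The Brunn–Minkowski inequality gives
$$|A_s\setminus A|\ge\pi s^2+2s\sqrt{\pi(v_1+v_2)}\ge\pi s^2+2s\sqrt\pi\,(0.6\sqrt{v_1}+0.8\sqrt{v_2}).$$
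Use the parameters of row 1 for all $s\in[0.25,0.63]$. Since $\beta<\pi$, we have $\pi\alpha^2\ge V+(\pi-\kappa)s^2$. Proposition 7 gives
$$I(f)\ge\big[\psi(v_1)+2.12s\sqrt{v_1}\big]+\big[\psi(v_2)+2.83s\sqrt{v_2}\big]+0.81+1.22s^2+\psi(1.5\kappa s^2).$$
For $w\le1$ we have $\psi(w)\ge2(1-\sqrt w)^2$. Consequently, for all $w,c>0$,
$$\psi(w)+c\sqrt w\ge c-c^2/8.$$

If $s\ge0.5$, the two brackets are at least $0.91$ and $1.16$, so $I(f)>3$.

If $s\le0.5$, the second bracket is at least $2.3s$. The first is decreasing on $0<v_1\le\kappa s^2$, so it is at least $\psi(\kappa s^2)+2.93s^2$. The tangent at $s=0.4$ gives $-4\log s\ge7.66-10s$. Hence
$$I(f)\ge8.9s^2+2.3s-4\log s-2.9\ge8.9s^2-7.7s+4.76>3.$$

### 5.4 The case $\mu(A)<2$

Lemmas 3 and 4 and Proposition 7 give
$$I(f)\ge\psi(v)+sP(v)+(\alpha-s)\min\{P(v),4.8s\}+\pi\alpha^2+\psi\big((1+b)\kappa s^2\big).$$
For $0<c\le0.66$,
$$\psi(v)+cP(v)\ge\min_{0<w\le s}\Big\{\log\Big(1+\frac{2c}w\Big)+\frac{\pi cw}2\Big\}=\log\Big(1+\frac{2c}s\Big)+\frac{\pi cs}2.$$
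The equality holds because the expression in braces decreases while $w(w+2c)<4/\pi$, and $0.63\cdot1.95<4/\pi$.

Taking $c=\alpha$ and $c=s$, we get $I(f)\ge\min\{F_1(s),F_2(s)\}$, where
$$F_1(s)=\log\Big(1+\frac{2\alpha}s\Big)+\frac{\pi\alpha s}2+\pi\alpha^2+\psi\big((1+b)\kappa s^2\big),$$
$$F_2(s)=\log3+\frac{\pi s^2}2+4.8s(\alpha-s)+\pi\alpha^2+\psi\big((1+b)\kappa s^2\big).$$

Fix a row. The function $\alpha/s$ is log-convex in $s$, so $\log(1+2\alpha/s)$ is convex. The functions $s\alpha$ and $\psi((1+b)\kappa s^2)$ are convex, and $(\pi\alpha^2)''=2\pi(1-\kappa/\beta)>2$. Thus $F_1(s)-s^2$ is convex.

For $s\le0.47$, the $\psi$ term has second derivative at least $2/s^2>9.6-\pi$. So $F_2$ is convex on that range.

It is therefore enough to evaluate at one point per row. The values below use $\alpha'=(1-\kappa/\beta)s/\alpha$ and are rounded to the places shown.

| Row | $s$ | $\alpha$ | $F_1$ | $F_1'$ | $F_2$ | $F_2'$ |
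|---|---|---|---|---|---|---|
| 1 | 0.38 | 0.56291 | 3.0037 | $-2.75$ | 2.9499 | $-1.45$ |
| 2 | 0.44 | 0.58684 | 2.9522 | $-1.29$ | 2.9599 | $-0.53$ |
| 3 | 0.47 | 0.59814 | 2.9447 | $-0.65$ | 2.9722 | $-0.14$ |
| 4 | 0.50 | 0.60824 | 2.9441 | $-0.04$ | | |

In rows 1–3, both derivatives are negative at the right endpoint. By convexity both minima are attained there, and they exceed $2.944$.

In row 4, convexity of $F_1(s)-s^2$ gives
$$F_1(s)\ge2.944-0.05\,|s-0.5|+(s-0.5)^2>2.943.$$
Moreover, for $s\ge0.47$,
$$F_2-F_1=\Big(4.8-\frac\pi2\Big)s(\alpha-s)-\log\Big(1+\frac{2(\alpha-s)}{3s}\Big)\ge(\alpha-s)\Big(3.2s-\frac2{3s}\Big)\ge0.$$

This covers all cases, so $I^*\ge2.943$. ∎

## 6. Proof of Theorem 1

We use the lower bound of [1] stated in the introduction, and the following two results.

**(W)** (Walters [8, Theorem 1 and Lemmas 3 and 5], building on [1].) There are constants $R,r_0>0$ such that, for $0.3\log n\le k\le0.6\log n$, the following hold whp in $G_{n,k}$:

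- every edge has length at most $R\sqrt k$;
- any two points within distance $r_0\sqrt k$ are adjacent;
- every component but one has diameter at most $R\sqrt k$ and lies at distance at least $\log n$ from the boundary.

We may take $R\ge10$ to be an integer.

**(VC)** (See [4, Chapters 3–4].) For $j$ independent identically distributed points in the plane, let $N(D)$ count those in $D$. Then $\mathbb E\sup_D|N(D)-\mathbb EN(D)|\le C\sqrt j$, where the supremum is over discs and $C$ is absolute.

Rescale lengths by $1/\sqrt k$, so that the Poisson process has intensity $k$. We shall twice use the identity
$$h(\lambda t)=\lambda h(t)+t\lambda\log\lambda-(\lambda-1).\tag{10}$$

### 6.1 An upper bound on the probability of disconnection

Let $0.3\log n\le k\le0.6\log n$ and $\varepsilon=1/\lceil k^{1/3}\rceil$. Suppose that the conclusions of (W) hold and the graph is disconnected. Then a small component meets one of at most $n$ unit grid squares. Translate that square to $[0,1]^2$. For large $n$, the square $W=[-4R,4R]^2$ lies inside the domain.

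Divide $W$ into tiles of side $\varepsilon$. Let $A$ be the union of the closed tiles containing points of the component. Let $B$ be the union of the other occupied closed tiles and the closure of $\mathbb R^2\setminus W$. By (W), $A\cap B=\emptyset$ for large $n$.

On each tile, let $f$ be the number of points in it divided by $k\varepsilon^2$. Put $f=1$ outside $W$. Then $\mu=f\,dx$ satisfies
$$\mu(D(p,|p-y|+6\varepsilon))\ge1,\qquad\mu(D(y,|p-y|+6\varepsilon))\ge1\qquad(p\in A,\ y\in B).\tag{11}$$

To see this, suppose first that $d(y,W^c)>R+1$. Choose Poisson points $p',y'$ in the tiles of $p,y$. They are not adjacent, and all their neighbours lie in $W$. Since $4\sqrt2<6$, the tiles containing their $k$ nearest neighbours lie in the respective discs.

If instead $d(y,W^c)\le R+1$, then $|p-y|\ge2R-3\ge R+4$. The first disc still contains the tiles of all neighbours of $p'$, and the second contains a unit disc outside $W$. This proves (11).

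There are at most $3^{64R^2/\varepsilon^2}$ possible pairs $(A,B)$. Fix one. Let $\mathcal C$ be the closed convex set of nonnegative functions that are constant on tiles, equal 1 outside $W$, vanish outside $A\cup B$, and satisfy (11). The standard Chernoff bound for convex sets (cf. [3]) gives
$$\mathbb P(f\in\mathcal C)\le\exp\big(-k\inf_{\mathcal C}I\big).\tag{12}$$
Indeed, if the probability is positive, put $\bar f=\mathbb E(f\mid f\in\mathcal C)\in\mathcal C$. For every $g$ constant on tiles, Jensen's inequality gives
$$\exp\Big(k\int_W(e^g-1)\Big)=\mathbb E\exp\Big(k\int_Wgf\Big)\ge\mathbb P(f\in\mathcal C)\exp\Big(k\int_Wg\bar f\Big).$$
Optimising over $g$ yields (12).

Next we convert any $f\in\mathcal C$ with $I(f)\le10$ into a profile. Let $T\ge e^{40}$ be a constant to be chosen. Put $f_T=\min(f,T)$ and $X=\int(f-T)_+$. Since $h'=\log$,
$$I(f_T)\le I(f)-X\log T.$$
In particular $X\le1/4$.

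Suppose $|p-y|<12R$. Then both discs in (1) lie in $W'=[-30R,30R]^2$. By (11), each has $f_T$-mass at least $1-\delta$, where $\delta=X+C_1T\varepsilon$ and $C_1$ depends only on $R$. For large $k$ we have $\delta\le1/2$.

Define $\hat f=f_T/(1-\delta)$ on $W'$, and $\hat f=1$ elsewhere. Then (1) holds for $\hat f$ when $|p-y|<12R$. It also holds when $|p-y|\ge12R$, because each disc then contains a unit disc outside $W$. So $(A,B,\hat f)$ is a profile.

By (2) with $g=1$, we have $\int_{W'}f_T\le10+(e-1)|W'|$. Hence (10) gives $I(\hat f)\le I(f_T)+C_2\delta$, where $C_2$ does not depend on $T$. Fix $T$ with $\log T\ge\max(40,C_2)$. Then
$$I(\hat f)\le I(f)+O(\varepsilon).$$

Let $\mathcal F_0$ be the class of profiles with $A\subset W'$, $f\le2T$, and $f=1$ outside $W'$. Put $I_0=\inf_{\mathcal F_0}I\ge I^*$. We have shown that $\inf_{\mathcal C}I\ge\min(I_0,10)-O(\varepsilon)$. A union bound now gives
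$$\mathbb P(G_{n,k}\text{ is disconnected})\le o(1)+n\exp\big(-k\min(I_0,10)+O(k^{2/3})\big).$$
The graph is whp disconnected at $k=\lfloor0.3043\log n\rfloor$, so $I_0\le1/0.3043<10$. Also $I_0\ge2.943$ by Section 5, so $1/I_0\in(0.3,0.6)$. It follows that whp
$$K_n\le\frac{\log n}{I_0}+O\big((\log n)^{2/3}\big).\tag{13}$$

### 6.2 Realising a profile

Let $(A,B,f)$ be any profile. Choose a square $W''\supset A$ outside which $f=1$, and put $\rho=\operatorname{diam}W''+1$. Let $U$ be a square containing the $2\rho$-neighbourhood of $W''$. The constants below depend only on $U$ and on an upper bound for $f$.

Let $\mathcal E$ be the event that $U\setminus(A\cup B)$ contains no Poisson point, and every open disc $D\subset U$ with $\mu(D)\ge1$ contains at least $k+1$ points.

We claim that $\mathcal E$ forces the graph to be disconnected, whatever happens outside $U$.

- For $p\in A$, the disc $D(p,d(p,B))$ lies in $U$ and contains at least $k+1$ points, all in $A$.
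- For $y\in B$ with $d(y,A)\le\rho$, the disc $D(y,d(y,A))$ lies in $U$ and contains at least $k+1$ points, all in $B$.
- For $y\in B$ with $d(y,A)>\rho$, let $p\in A$ be nearest to $y$. Let $y'\in[p,y]$ be at distance $\rho$ from $p$. Then $y'\in B$, and $D(y,d(y,A))$ contains $D(y',\rho)$, to which the previous case applies.

So both $A$ and $B$ contain points, and no edge joins them.

To bound $\mathbb P(\mathcal E)$, let $\mathbb Q$ be the law of a Poisson process on $U$ with intensity $k\tilde f$, where $\tilde f=(1+C_3/\sqrt k)f$. Under $\mathbb Q$, each disc in the definition of $\mathcal E$ has expected count at least $k+C_3\sqrt k$.

Condition on the total number of points and apply (VC). The expected maximal deviation of the disc counts from their means is $O(\sqrt k)$, with a constant independent of $C_3$ once $k\ge C_3^2$. So $\mathbb Q(\mathcal E)\ge3/4$ for a suitable $C_3$ and all large $k$.

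Under $\mathbb Q$, the variable $\log(d\mathbb Q/d\mathbb P)$ has mean $k\int_Uh(\tilde f)$, which equals $kI(f)+O(\sqrt k)$ by (10). Its variance is $k\int_U\tilde f\log^2\tilde f=O(k)$. By Chebyshev's inequality, with $\mathbb Q$-probability at least $1/2$, the event $\mathcal E$ occurs and this variable is at most $kI(f)+O(\sqrt k)$. Hence
$$\mathbb P(\mathcal E)\ge\exp\big(-kI(f)-O(\sqrt k)\big).$$
For $k=\Theta(\log n)$ the domain contains $\Omega(n/k)$ disjoint translates of $U$. By independence,
$$\mathbb P(G_{n,k}\text{ is connected})\le\exp\Big(-n\,e^{-kI(f)-O(\sqrt k)}\Big).\tag{14}$$

### 6.3 Conclusion

Comparing (13) with (14) shows that $I(f)\ge I_0$ for every profile. Thus $I_0=I^*$.

The constant in (14) is uniform over $\mathcal F_0$, so we may replace $I(f)$ there by $I_0=I^*$. Hence whp
$$K_n\ge\frac{\log n}{I^*}-O\big(\sqrt{\log n}\big).$$
Together with (13), this proves Theorem 1. Section 5 then gives $c_{\rm crit}\le1/2.943<0.3398$, which completes the proof of Theorem 2. ∎
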